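\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\sphere}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\scpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Random $\lambda$-Steiner processes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\lambda$-Steiner symmetrizations interpolate between shaking ($\lambda=0$) and Steiner symmetrization ($\lambda=\frac12$). Kipp and Sagmeister determined when their random iterations converge in the plane, and conjectured that in dimension $n\geq3$ this happens only for $\lambda=\frac12$. We prove this conjecture, as well as their conjectures on compact recurrence and on a characterization of ellipsoids, and we construct a universal simplex for every $\lambda\in(0,\frac12)$. We also show that, for all $n$ and $\lambda$, the process forgets its initial body exponentially fast. Hence it has a unique stationary law, and random Steiner symmetrizations of a convex body converge to a ball at an exponential rate.
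\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq2$. We write $\K$ for the set of convex bodies in $\R^n$, that is, compact convex sets with interior points, and $\K_1$ for those of volume one. Volume is denoted by $|\cdot|$, the Euclidean unit ball by $B$, and the orthogonal projection onto $u^\perp$ by $\pi_u$. The \emph{geometric distance} $d(K,L)$ is the infimum of $ss'$ over all $s,s'\geq1$ such that suitable translates of $K$ and $L$ satisfy $K\subset sL$ and $L\subset s'K$. For a closed subgroup $G\leq\GL(n,\R)$, put $d_G(K,L)=\inf_{A\in G}d(K,AL)$. A sequence $(K_t)$ \emph{converges modulo $G$} if $d_G(K_t,L)\to1$ for some $L\in\K$. For $G=\GL(n,\R)$, this is convergence in the Banach--Mazur distance.

Kipp and Sagmeister \cite{ks26} introduced the following operations.

\begin{definition}
Let $\lambda\in[0,\frac12]$ and $u\in\sphere$. The \emph{$\lambda$-Steiner symmetral} $S_uK=S^\lambda_uK$ of a compact convex set $K$ is obtained by replacing each non-empty chord $K\cap(y+\R u)$, $y\in u^\perp$, by the segment $y+[-\lambda\ell,(1-\lambda)\ell]u$, where $\ell$ is the length of the chord. The \emph{random $\lambda$-Steiner process} starting at $K$ is $K_t=S_{u_t}\cdots S_{u_1}K$, where $u_1,u_2,\dots$ are independent and uniform on $\sphere$.
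\end{definition}

For $\lambda=\frac12$ this is Steiner symmetrization, and the process converges almost surely to a ball by a theorem of Mani-Levitska \cite{ml86}. Ulivelli \cite{uli26} recently showed that in this case even an arbitrary sequence of directions gives convergence up to rotations. For $\lambda=0$ one obtains Blaschke's shaking. The central problem of \cite{ks26} is the following.

\begin{question}\label{q:main}
For which $n$, $\lambda$, $G$ and $K$ does the random $\lambda$-Steiner process converge modulo $G$?
\end{question}

The main theorem of that paper \cite[Thm.~1.8]{ks26} answers the question for $n=2$, and the answer for $n\geq3$ is predicted in \cite[Conj.~7.4]{ks26}. Our first result confirms this prediction.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $K\in\K$, $\lambda\in[0,\frac12]$, and let $G\leq\GL(n,\R)$ be closed. The random $\lambda$-Steiner process starting at $K$ converges modulo $G$ almost surely if
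\begin{enumerate}
\item $\lambda=\frac12$, in which case the limit is a ball, or
\item $n=2$, $\lambda=0$ and $G\supset\SL(2,\R)$, in which case the limit is a triangle.
\end{enumerate}
In every other case, it diverges modulo $G$ almost surely.
\end{theorem}

The case $(n,\lambda)=(2,0)$ is quoted from \cite{ks26}. For the other divergent cases we follow the plan proposed there: prove recurrence to a compact set, and rule out invariant bodies. The first task is \cite[Conj.~7.1]{ks26}, which we settle in Proposition~\ref{prop:recurrence}.

For the second task, Kipp and Sagmeister asked whether there is a \emph{universal} body for $\lambda\in(0,\frac12)$, meaning one to which every convex body can be made to converge, up to homothety, by a sequence of $\lambda$-Steiner symmetrizations \cite[Question~7.3]{ks26}. This was open even in the plane. For shaking, universal simplices were found by Campi--Colesanti--Gronchi \cite{ccg01}.

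\begin{theorem}\label{thm:universal}
Let $\lambda\in(0,\frac12)$, and let $w_1,\dots,w_n\in\sphere$ satisfy $\scpr{w_i,w_j}=\lambda$ for $i\neq j$. Let $T$ be the simplex with vertices
\[
v_0=-\frac{\lambda}{1+(n-1)\lambda}\sum_{i=1}^nw_i\qquad\text{and}\qquad v_i=v_0+w_i\quad(1\leq i\leq n).
\]
There is a sequence $i_1,i_2,\dots\in\{1,\dots,n\}$ such that, in the Hausdorff metric,
\[
S_{w_{i_t}}\cdots S_{w_{i_1}}K\longrightarrow(|K|/|T|)^{1/n}\,T\qquad\text{for every }K\in\K.
\]
\end{theorem}

As a consequence we obtain \cite[Conj.~7.2]{ks26}, together with a short proof of its planar counterpart \cite[Thm.~5.2]{ks26}.

\begin{theorem}\label{thm:char}
Let $K\in\K$ and $\lambda\in[0,\frac12]$. Then $S^\lambda_uK$ is an affine image of $K$ for every $u\in\sphere$ if and only if either $\lambda=\frac12$ and $K$ is an ellipsoid, or $n=2$, $\lambda=0$ and $K$ is a triangle.
\end{theorem}

Theorem~\ref{thm:main} says neither how fast the convergent processes converge nor what the divergent ones do. A single estimate addresses both points.

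\begin{theorem}\label{thm:exp}
There are $C,c>0$, depending only on $n$, with the following property. Let $\lambda\in[0,\frac12]$, and let $K,L\in\K_1$ be contained in $RB$. If $(K_t)$ and $(L_t)$ are the random $\lambda$-Steiner processes starting at $K$ and $L$ and driven by the same directions, then
\[
\E\,|K_t\triangle L_t|\leq CRe^{-ct}\qquad\text{for all }t\geq0.
\]
\end{theorem}

\begin{corollary}\label{cor:law}
Let $\lambda\in[0,\frac12]$ and $K\in\K_1$.
\begin{enumerate}[label=(\roman*)]
\item In the convergent cases of Theorem~\ref{thm:main}, the $d_G$-distance of $K_t$ to the limit is almost surely $1+O(e^{-c't})$, where $c'=c'(n)>0$.
\item The reversed compositions $S_{u_1}\cdots S_{u_t}K$ converge almost surely to a random body that does not depend on $K$. Its law $\mu_\lambda$ is the unique stationary law on $\K_1$, and $K_t$ converges in law to $\mu_\lambda$.
\item Almost surely, the set of accumulation points of $(K_t)$ is $\supp\mu_\lambda$. For $\lambda<\frac12$, this set is the closure of the set of iterated symmetrals of a simplex.
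\end{enumerate}
\end{corollary}

For planar shaking, part (i) gives a rate of the kind asked for in \cite[Rem.~4.7]{ks26}. For Steiner symmetrization, the best earlier rate that we know of is $e^{-c\sqrt t}$. It is due to Klartag \cite{kla04} for well-chosen directions and to Coupier--Davydov \cite{cd14} for random ones. Burchard--Fortier \cite[Sect.~3]{bf13} recorded the question of exponential convergence as open. In this case we can also bound the exponent, sharply to leading order in $n$.

\begin{theorem}\label{thm:exponent}
Let $\lambda=\frac12$ and let $K\in\K$ satisfy $|K|=|B|$. Then almost surely
\[
\limsup_{t\to\infty}\tfrac1t\log|K_t\triangle B|\leq\tfrac12\log\big(1-\tfrac1n\big).
\]
If $K\neq B$ is a translate of $B$, the left-hand side equals $-\frac1{2n}+O(n^{-2})$.
\end{theorem}

Section~\ref{sec:basic} collects elementary facts, and Section~\ref{sec:rec} treats recurrence. Theorems~\ref{thm:universal} and~\ref{thm:char} are proved in Section~\ref{sec:simplex}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The quantitative results are proved in Section~\ref{sec:exp}.

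\section{Basic properties of $\lambda$-Steiner symmetrization}\label{sec:basic}

We equip $\K$ with the metric $|K\triangle L|$, which induces the Hausdorff topology \cite{sw65}. Translates are not identified. A \emph{word} is a finite composition of maps $S_u$. If $0\in\interior L$, we write $\|\cdot\|_L$ for the gauge of $L$.

\begin{lemma}\label{lem:basic}
Let $K,L\in\K$ and $u\in\sphere$.
\begin{enumerate}[label=(\roman*)]
\item The map $S_u$ preserves volume, inclusions and the property of containing $0$. We have $S_uB\subset2B$, $S_u(sK+z)=sS_uK+\pi_uz$ for $s>0$, and $S_{Ou}OK=OS_uK$ for orthogonal $O$.
\item If $J$ and $J'$ denote the chords of $K$ and $L$ on the line $y+\R u$, then
\[
|K\setminus L|-|S_uK\setminus S_uL|=\int_{u^\perp}\min\{|J\setminus J'|,|J'\setminus J|\}\dd y.
\]
In particular, $|S_uK\triangle S_uL|\leq|K\triangle L|$.
\item The map $(\lambda,u,K)\mapsto S_u^\lambda K$ is continuous.
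\item If $A\in\GL(n,\R)$ and $v=Au/|Au|$, then $S_vAK$ is a linear image of $S_uK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. The rearranged chords in (ii) are nested, so $S_uK\setminus S_uL$ meets the line in a set of length
\[
(|J|-|J'|)_+=|J\setminus J'|-\min\{|J\setminus J'|,|J'\setminus J|\}.
\]
Part (iii) follows from (ii), orthogonal equivariance and $|S^\lambda_uK\triangle S^{\lambda'}_uK|=2|\lambda-\lambda'||K|$. For (iv), which is part of \cite[Lem.~5.7]{ks26}, use the linear map that agrees with $A$ on $\R u$ and with $\pi_vA$ on $u^\perp$.
\end{proof}

The next standard estimate converts rates for $|K\triangle L|$ into rates for $d$.

\begin{lemma}\label{lem:convert}
If $K,L\in\K_1$ and $|K\triangle L|$ is small enough in terms of $n$, then $d(K,L)\leq1+C_n|K\triangle L|^{1/n}$.
\end{lemma}

\begin{proof}
Place the origin at the centroid of $M=K\cap L$, so that $-M\subset nM$. Let $x\in K$ have $\|x\|_M=1+\tau>1$. For $0<\alpha<\tau/(n+1+\tau)$, the set $(1-\alpha)x+\alpha M$ lies in $K$, and the gauge $\|\cdot\|_M$ is at least $(1-\alpha)(1+\tau)-\alpha n>1$ on it. Hence $\alpha^n|M|\leq|K\setminus M|$, which gives $\tau\leq C_n|K\triangle L|^{1/n}$. The same argument applies to $x\in L$.
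\end{proof}

\section{Compact recurrence of $\lambda$-Steiner processes}\label{sec:rec}

We use the Foster--Lyapunov method \cite{mt93} with the moment of inertia. Put
\[
I(K)=\int_K|x|^2\dd x,\qquad\mathcal C_M=\{K\in\K_1\mid I(K)\leq M\},\qquad\kappa=6|B|^{-2/n}.
\]
If $x$ is a point of largest norm in $K\in\K_1$, then $\frac34x+\frac14K$ is a subset of $K$ on which the norm is at least $|x|/2$. Thus $I(K)\geq4^{-n-1}|x|^2$, and $\mathcal C_M$ is compact by the Blaschke selection theorem.

\begin{proposition}\label{prop:recurrence}
Let $\lambda\in[0,\frac12]$ and $K\in\K_1$, and let $u$ be uniform on $\sphere$. Then
\begin{equation}\label{eq:drift}
\E\,I(S_uK)\leq\big(1-\tfrac1n\big)I(K)+\kappa.
\end{equation}
The process starting at $K$ almost surely visits $\mathcal C_{2n\kappa}$ infinitely often.
\end{proposition}

\begin{proof}
Let $\ell(y)$ be the length of the chord of $K$ over $y\in u^\perp$, and let $\ell_u=\max\ell$. Since $\int\ell=1$,
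\[
I(S_uK)\leq\int_K|\pi_ux|^2\dd x+\frac13\int_{u^\perp}\ell^3\dd y\leq\int_K|\pi_ux|^2\dd x+\frac{\ell_u^2}3.
\]
The first term on the right has expectation $(1-\frac1n)I(K)$. The function $u\mapsto\ell_u$ is the radial function of $K-K$. The Rogers--Shephard inequality $|K-K|\leq\binom{2n}n|K|$ \cite{rs57} therefore gives $|B|\,\E\ell_u^n\leq4^n$. Hence $\E\ell_u^2\leq16|B|^{-2/n}$, and \eqref{eq:drift} follows.

Outside $\mathcal C_{2n\kappa}$, the right-hand side of \eqref{eq:drift} is at most $(1-\frac1{2n})I(K)$. If $\tau$ is the first entrance time into $\mathcal C_{2n\kappa}$, induction on $t$ yields
\[
2n\kappa\,\Prob[\tau>t]\leq\E[I(K_t);\,\tau>t]\leq\big(1-\tfrac1{2n}\big)^tI(K).
\]
So $\tau$ is almost surely finite for every initial body, and the Markov property completes the proof.
\end{proof}

\section{A universal simplex and a characterization of ellipsoids and triangles}\label{sec:simplex}

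Fix $\lambda\in(0,\frac12)$ and use the notation of Theorem~\ref{thm:universal}, now allowing $n=1$. The vectors $w_i$ exist and form a basis, because their prescribed Gram matrix is positive definite. Write $S_i=S_{w_i}$. Our goal is the following statement, which we prove by induction on the dimension.

\begin{proposition}\label{prop:shrink}
For every compact convex set $L\subset\R^n$ and every $s>(|L|/|T|)^{1/n}$, there is a word $W$ in $S_1,\dots,S_n$ with $WL\subset sT$.
\end{proposition}

Let $\beta_0,\dots,\beta_n$ be the barycentric coordinates of $T$, and let $F_j=T\cap\{\beta_j=0\}$ be its facets. The origin is an interior point of $T$, with
\begin{equation}\label{eq:origin}
\beta_0(0)=\frac{1-\lambda}{1+(n-1)\lambda}\qquad\text{and}\qquad\beta_i(0)=\frac{\lambda}{1+(n-1)\lambda}\quad(i\geq1).
\end{equation}
We have $\scpr{v_0,w_i}=-\lambda$, $\scpr{v_i,w_i}=1-\lambda$ and $\scpr{v_k,w_i}=0$ for $k\neq0,i$. Let $\tau_i$ be the affine involution that exchanges $v_0$ and $v_i$ and fixes the other vertices. The chords of $T$ parallel to $w_i$ are the segments $[\tau_ix,x]$ with $x\in F_0$. Such a chord has length $\ell=\beta_i(x)$, and $\scpr{\cdot,w_i}$ runs from $-\lambda\ell$ to $(1-\lambda)\ell$ along it. Therefore $S_iT=T$ for all $i$.

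For a compact convex set $L\subset T$, we consider the \emph{contact sets} $X_j(L)=L\cap F_j$.

\begin{lemma}\label{lem:contact}
For $1\leq i\leq n$ and $k\neq0,i$,
\[
X_0(S_iL)=X_0(L)\cap\tau_iX_i(L),\qquad X_i(S_iL)=\tau_iX_0(S_iL),\qquad X_k(S_iL)=S_iX_k(L).
\]
\end{lemma}

\begin{proof}
Since $0<\lambda<1$, the set $S_iL$ contains an endpoint of $[\tau_ix,x]$ exactly when $L$ contains the whole chord, and then $S_iL$ contains the whole chord too. This proves the first two identities. The third holds because $\beta_k$ is constant in direction $w_i$.
\end{proof}

As in the classical proof that Steiner symmetrals approach a ball, we will minimize a circumradius. The main work is to remove all contact with the circumscribed simplex.

\begin{proof}[Proof of Proposition~\ref{prop:shrink}]
For $n=1$ we have $S_1L=|L|\,T$. Let $n\geq2$.

\emph{Step 1: For every convex body $L\subsetneq T$, there is a word $W$ with $WL\subset\interior T$.}

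For $j\geq1$, let $o_j$ be the point of the affine hull of $F_j$ nearest to $0$. Then $\scpr{x-o_j,w_i}=\scpr{x,w_i}$ for $i\neq j$. So if $o_j$ is taken as the origin of this hyperplane, the facet $F_j$ and the maps $S_i$, $i\neq j$, form exactly the $(n-1)$-dimensional version of our configuration. By \eqref{eq:origin},
\[
\beta_0(o_j)=\gamma:=\frac{1-\lambda}{1+(n-2)\lambda},\qquad\text{and}\qquad n\gamma>1\ \text{ because }\lambda<\tfrac12.
\]

We now apply a series of words to $L$, and write $X_j$ for the contact sets of the current body. By Lemma~\ref{lem:contact}, the set $X_0$ never grows. Some vertex of $T$ is missing from $L$, and if it is $v_0$, then $v_1\notin S_1L$. We may therefore assume $X_0\neq F_0$. Measuring $(n-1)$-dimensional volume, put
\[
\xi=1-\big(|X_0|/|F_0|\big)^{1/(n-1)}\in(0,1]\qquad\text{and}\qquad\eta=\xi/\sqrt{n\gamma}<\xi.
\]
Keeping $\xi$ and $\eta$ fixed, we perform the following operations for $j=1,\dots,n$ in turn.
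\begin{enumerate}[label=(\alph*)]
\item Apply $S_j$. Now $X_j=\tau_jX_0$, so $|X_j|/|F_j|\leq(1-\xi)^{n-1}$.
\item By the induction hypothesis and Lemma~\ref{lem:contact}, apply a word in the maps $S_i$, $i\neq j$, after which $X_j\subset o_j+(1-\eta)(F_j-o_j)$. Then $\beta_0\geq\gamma\eta$ on $X_j$.
\item Apply $S_j$ again. Now $\beta_j\geq\gamma\eta$ on $X_0$.
\end{enumerate}
At the end of this round,
\[
X_0\subset\{x\in F_0\mid\beta_j(x)\geq\gamma\eta\text{ for }j=1,\dots,n\}.
\]
The set on the right is empty or a homothet of $F_0$ with ratio $1-n\gamma\eta$. Thus either $X_0$ is empty, or the new value of $\xi$ is at least $n\gamma\eta=\sqrt{n\gamma}\,\xi$. Since $\xi\leq1$, finitely many rounds make $X_0$ empty. Applying $S_1,\dots,S_n$ once more then makes $X_1,\dots,X_n$ empty as well, by Lemma~\ref{lem:contact}.

\emph{Step 2.} After enlarging $L$ slightly, we may assume $L\in\K$. Put $R(M)=\max_{x\in M}\|x\|_T$, and let $\mathcal O$ be the closure of the set of all $WL$, where $W$ is a word in $S_1,\dots,S_n$. Its members have volume $|L|$ and lie in $R(L)T$. So $\mathcal O$ is compact, and it is invariant under each $S_i$ by continuity. Let $M$ minimize $R$ on $\mathcal O$. Step~1 and homogeneity force $M=R(M)T$. Hence $R(M)=(|L|/|T|)^{1/n}<s$, and $R(WL)<s$ for some word $W$.
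\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $T_K=(|K|/|T|)^{1/n}T$. By Proposition~\ref{prop:shrink}, for each $K$ some word in $S_1,\dots,S_n$ makes $|WK\triangle T_K|$ as small as we like. Further letters do not increase this quantity, because they fix $T_K$.

List a countable dense subset of $\K$ as $K^1,K^2,\dots$, with each member repeated infinitely often. At stage $m$, append a word that brings the current image of $K^m$ within $1/m$ of $T_{K^m}$. The resulting sequence works for every $K^m$, and hence for every $K\in\K$ by Lemma~\ref{lem:basic}(ii).
\end{proof}

For $\lambda=0$, we use the theorem of Campi--Colesanti--Gronchi \cite{ccg01} that every convex body can be made to converge to a simplex by repeated shakings. They shake onto affine hyperplanes, which differs from $S^0_u$ only by a translation. Together with Theorem~\ref{thm:universal}, this gives the following.

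\begin{corollary}\label{cor:simplex}
For $\lambda\in[0,\frac12)$ and $K\in\K$, there are words $W_k$ and vectors $z_k$ such that $W_kK-z_k$ converges to an $n$-simplex.
\end{corollary}

It remains to observe that simplices are not invariant, except in one case. For $\lambda=0$ this is noted in \cite{ks26}.

\begin{lemma}\label{lem:notinv}
Let $P$ be an $n$-simplex, and let $(n,\lambda)\neq(2,0)$. Then $S_uP$ is not a simplex for some $u$.
\end{lemma}

\begin{proof}
If $n=2$ and $\lambda>0$, symmetrization parallel to a median gives a quadrilateral.

Let $n\geq3$, let $p_0,\dots,p_n$ be the vertices of $P$, and take $u$ parallel to $p_0+p_1-p_2-p_3$. Up to scaling, the only affine dependence among the points $q_j=\pi_up_j$ is $q_0+q_1=q_2+q_3$. So the $q_j$ are distinct vertices of $\pi_uP$, and the chord of $P$ over each of them is a single point. Hence $S_uP$ has $n+1$ vertices in the hyperplane $u^\perp$.
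\end{proof}

The following deduction is the one anticipated in \cite[Lem.~2.7]{ks26}.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that every $S_uK$ is an affine image of $K$. By Lemma~\ref{lem:basic}(iv), so is $WK$ for every word $W$. Affine equivalence classes are closed in $\K$. If $\lambda=\frac12$, suitable symmetrals approach a ball, so $K$ is an ellipsoid. If $\lambda<\frac12$, then $K$ is a simplex by Corollary~\ref{cor:simplex}, and Lemma~\ref{lem:notinv} gives $(n,\lambda)=(2,0)$.

Conversely, Steiner symmetrals of ellipsoids are ellipsoids, and shakings of triangles are triangles.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
The case $\lambda=\frac12$ is Mani-Levitska's theorem \cite{ml86}, and the case $(n,\lambda)=(2,0)$ is contained in \cite[Thm.~1.8]{ks26}. In the remaining cases it suffices to prove divergence in the Banach--Mazur distance, which is bounded above by every $d_G$. We may assume $|K|=1$.

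Let $P_1$ be a simplex, and let $P_2=S_uP_1$ be the non-simplex from Lemma~\ref{lem:notinv}. Fix $i\in\{1,2\}$ and $\varepsilon>0$, and let $U\subset\K$ be the open set of bodies whose Banach--Mazur distance to $P_i$ is less than $1+\varepsilon$. Every $L\in\K$ is mapped into $U$ by some word. For $i=1$ this is Corollary~\ref{cor:simplex}. For $i=2$ we append one more letter and use Lemma~\ref{lem:basic}(iii) and (iv).

By continuity, the image stays in $U$ under small perturbations of $L$ and of the directions in the word. Since $\mathcal C=\mathcal C_{2n\kappa}$ is compact, there are $k\geq1$ and $p>0$ such that, from every point of $\mathcal C$, the process visits $U$ within $k$ steps with probability at least $p$. By Proposition~\ref{prop:recurrence}, there are almost surely infinitely many successive visits to $\mathcal C$ spaced more than $k$ steps apart. The strong Markov property and the conditional Borel--Cantelli lemma show that $U$ is visited infinitely often almost surely.

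Letting $\varepsilon\to0$ along a sequence, we find that the process almost surely accumulates at the two distinct affine classes of $P_1$ and $P_2$.
\end{proof}

\section{Exponential loss of memory}\label{sec:exp}

Lower bounds on the expected drop of a monotone functional have been used for random symmetrizations by Burchard--Fortier \cite{bf13}, among others. For $\lambda<\frac12$ there is in general no fixed body to compare with, so we use a functional of two bodies. For $K,L\in\K_1$, put
\[
\Phi(K,L)=\int_0^1|sL\setminus K|\dd s+\int_1^\infty|K\setminus sL|\dd s\in[0,\infty].
\]

\begin{lemma}\label{lem:phi}
We have $\Phi(S_uK,S_uL)\leq\Phi(K,L)$ and $|K\triangle L|^2\leq8n\,\Phi(K,L)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:basic}(i) and (ii). If $0\notin L$, then $\Phi(K,L)=\infty$. If $0\in L$, then $|sL\setminus K|\geq\frac12|K\triangle L|-n(1-s)$ for $0\leq s\leq1$, and we integrate the positive part of this bound.
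\end{proof}

\begin{definition}
Let $0<r<R$. A pair $K,L\in\K_1$ is \emph{$(r,R)$-regular} if, for some $v\in\sphere$,
\[
S_vK=K,\qquad S_vL=L,\qquad\{x\in rB\mid\scpr{x,v}\geq0\}\subset K\cap L,\qquad K\cup L\subset RB.
\]
\end{definition}

We ask only for a half-ball, because for $\lambda=0$ the origin is never an interior point of a symmetral. The main step is the following contraction.

\begin{proposition}\label{prop:contraction}
There are $A\geq1$ and $c_0\in(0,1)$, depending only on $n$, $r$ and $R$, such that every $(r,R)$-regular pair satisfies
\[
\Phi(K,L)\leq A\qquad\text{and}\qquad\E\,\Phi(S_uK,S_uL)\leq(1-c_0)\,\Phi(K,L).
\]
\end{proposition}

We will bound the drop of $\Phi$ from below by an energy on the chords of $K$, and then prove a Poincar\'e inequality for this energy.

Some notation is needed. Let $\sigma$ be surface measure on $\partial K$, and let $\nu(x)$ be the outer unit normal, which is defined almost everywhere. Integrals over the sphere refer to its surface measure. For $u\in\sphere$ and $y$ in the relative interior of $\pi_uK$, let $a,b$ be the endpoints of the chord over $y$, with $\scpr{b-a,u}>0$. Integrals in $y$ are taken over these chords.

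For fixed $u$, we have $\mathrm dy=|\scpr{u,\nu(a)}|\dd\sigma(a)=\scpr{u,\nu(b)}\dd\sigma(b)$. For fixed $a$, we have $\mathrm du=\scpr{u,\nu(b)}|a-b|^{1-n}\dd\sigma(b)$. This gives the classical formula
\begin{equation}\label{eq:chords}
\int_{\sphere}\int_{u^\perp}f(a,b)\dd y\dd u=\iint f(a,b)\,\frac{\scpr{\nu(a),a-b}\scpr{\nu(b),b-a}}{|a-b|^{n+1}}\dd\sigma(a)\dd\sigma(b)
\end{equation}
for Borel functions $f\geq0$. The first auxiliary lemma controls the upper part of a body by almost horizontal chords.

\begin{lemma}\label{lem:flux}
Let $K\subset RB$, $0<\delta<1$ and $V=\{v\in\sphere\mid|v_n|<\delta\}$. Let $\Theta\geq0$ be a bounded Borel function on $\partial K$. Suppose that $\scpr{x,\nu(x)}\geq r$ and $\nu_n(x)\geq0$ at almost every point where $\Theta(x)>0$. Then
\[
\int_{\partial K}\Theta\dd\sigma\leq C(n,r,R,\delta)\int_V\int_{v^\perp}|\Theta(a)-\Theta(b)|\dd y\dd v.
\]
\end{lemma}

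\begin{proof}
The vector field $Y(x)=x+n(R-x_n)e_n$ satisfies $\Theta\scpr{Y,\nu}\geq r\Theta$. We write it as a superposition of shears. Let $m_k=\int_Vv_n^k\dd v$ and
\[
\omega_v(x)=v_n\Big(\frac{nR}{m_2}-\frac{n-1}{m_2-m_4}\scpr{\pi_vx,e_n}\Big).
\]
By symmetry, $\int_Vv_nv\dd v=m_2e_n$, and $\int_Vv_n^2\,v\otimes v\dd v$ is the diagonal matrix with entries $\frac{m_2-m_4}{n-1},\dots,\frac{m_2-m_4}{n-1},m_4$. It follows that $\int_V\omega_v(x)v\dd v=Y(x)$. Since $\omega_v$ is constant in direction $v$,
\[
\int_{\partial K}\Theta\,\omega_v\scpr{v,\nu}\dd\sigma=\int_{v^\perp}\omega_v(y)\big(\Theta(b)-\Theta(a)\big)\dd y.
\]
Now integrate over $V$ and use that the functions $\omega_v$ are uniformly bounded on $RB$.
\end{proof}

The second lemma deals with the boundary of the half-space. For $t\geq0$, put $Q(\Delta,t)=|\Delta|\min\{|\Delta|,t\}$. Note that
\begin{equation}\label{eq:Q}
Q(\Delta+\Delta',t)\leq4Q(\Delta,t)+4\Delta'^2.
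\end{equation}

\begin{lemma}\label{lem:oned}
Let $0<\alpha\leq1\leq M$, and let $\phi\colon[0,\alpha]\to[-M,M]$ be $M$-Lipschitz. Then
\[
\int_0^\alpha\phi^2\dd t\leq C(\alpha,M)\int_0^\alpha Q(\phi(t),t)\dd t.
\]
\end{lemma}

\begin{proof}
Let $\tau\in[0,\alpha]$ be maximal with $|\phi(\tau)|\geq\tau$. The two integrands agree on $(\tau,\alpha]$. Either $|\phi(\tau)|=\tau$ or $\tau=\alpha$, so $|\phi|\leq2M\tau/\alpha$ on $[0,\tau]$, and $\int_0^\tau\phi^2\leq4M^2\tau^3/\alpha^2$. On $[\tau-\frac\tau{2M},\tau]$, both $t$ and $|\phi(t)|$ are at least $\tau/2$. Hence $\int_0^\tau Q(\phi(t),t)\dd t\geq\tau^3/(8M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
We may assume $v=e_n$. Constants implicit in $\lesssim$ depend only on $n$, $r$ and $R$. Let
\[
H=\{x_n\geq0\},\qquad\Gamma=\partial K\cap\{x_n>0\},\qquad\mathbb S_+=\sphere\cap\{x_n>0\}.
\]
Let $\hat K$ be the union of $K\cap H$ and its mirror image in $e_n^\perp$, and define $\hat L$ likewise. Both are convex bodies between $rB$ and $RB$. On $\Gamma$ we have $\scpr{x,\nu}\geq r$ and $\nu_n\geq0$. In particular, radial projection identifies $\Gamma$ with $\mathbb S_+$ in such a way that $\mathrm d\sigma$ and $\mathrm d\theta$ are comparable.

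The gauge $g=\|\cdot\|_{\hat L}$ is $\frac1r$-Lipschitz. The function $\psi=g/\|\cdot\|_{\hat K}$ is homogeneous of degree zero, takes values in $[r/R,R/r]$, and equals $g$ on $\Gamma$. Its Lipschitz constant on $\mathbb S_+$ is $\lesssim1$.

Since $S_{e_n}$ fixes $K$ and every $sL$, exactly the fraction $1-\lambda$ of the volume of $K\setminus sL$, and of $sL\setminus K$, lies in $H$. By Fubini's theorem and polar coordinates,
\begin{equation}\label{eq:upper}
\Phi(K,L)=\frac1{1-\lambda}\int_{(K\triangle L)\cap H}|g-1|\dd x\lesssim\int_{\mathbb S_+}(\psi-1)^2\dd\theta\lesssim1.
\end{equation}
It remains to show that the last integral is $\lesssim\mathcal D$, where $\mathcal D=\Phi(K,L)-\E\,\Phi(S_uK,S_uL)$.

\emph{Step 1: The drop along one chord.} Let $J=[a,b]$ be a chord of $K$ with $a,b\in\Gamma$, and let $J_s$ be the chord of $sL$ on the same line. Suppose that $\Delta=g(a)-g(b)>0$; the opposite case is symmetric. Let $s\in[g(b)+\frac\Delta3,\,g(a)-\frac\Delta3]$.

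We have $|J|\geq r\Delta$, and the points of $J$ at distance less than $r\Delta/3$ from $a$ are not in $J_s$. The points of the line beyond $b$, up to distance $\min\{r\Delta/3,b_n\}$, lie in $H$ and satisfy $g\leq s$. So they belong to $J_s\setminus J$. Consequently
\[
\int_0^\infty\min\{|J\setminus J_s|,|J_s\setminus J|\}\dd s\geq\frac\Delta3\min\Big\{\frac{r\Delta}3,b_n\Big\},
\]
and Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:energy}
\int_{\sphere}\int_{u^\perp}\mathbf 1_{\{a,b\in\Gamma\}}\,Q\big(\psi(a)-\psi(b),\min\{a_n,b_n\}\big)\dd y\dd u\lesssim\mathcal D.
\end{equation}

\emph{Step 2: A band near the equator.} Put $\alpha=r/(10R)$, and call $\theta,\theta'\in\mathbb S_+$ \emph{linked} if $|\theta+\theta'|\leq10\alpha$. The chord between the corresponding points $a,b\in\Gamma$ then contains the point $p=\frac{|a||b|}{|a|+|b|}(\theta+\theta')$, which has norm at most $r/2$. Hence $\scpr{\nu(a),a-b}\geq\scpr{\nu(a),a-p}\geq r/2$, and likewise at $b$. By \eqref{eq:chords} and \eqref{eq:energy},
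\begin{equation}\label{eq:linked}
\iint_{\text{linked}}Q\big(\psi(\theta)-\psi(\theta'),\min\{\theta_n,\theta_n'\}\big)\dd\theta\dd\theta'\lesssim\mathcal D.
\end{equation}
Let
\[
N=\{\theta\in\mathbb S_+\mid\theta_n<\alpha\},\qquad Z=\{\theta\in N\mid\theta_n>\alpha/2\},\qquad\theta^*=(-\theta_1,\dots,-\theta_{n-1},\theta_n).
\]
A point $\theta\in N$ is linked to all points of $\mathbb S_+$ within distance $8\alpha$ of $\theta^*$.

Partition $Z$ into finitely many Borel pieces $Z_i$ of positive measure and diameter at most $\alpha$. Call two pieces \emph{neighbors} if every point of one is linked to every point of the other. This holds for $Z_i$ and $Z_j$ whenever $\theta\in\overline{Z_i}$ and $\theta^*\in\overline{Z_j}$ for some $\theta$. Thus pieces whose closures meet have a common neighbor. The set $Z$ is connected for $n\geq3$, and for $n=2$ it consists of two arcs exchanged by $\theta\mapsto\theta^*$. So the graph of neighbors is connected.

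Since $\psi$ is bounded and $\theta_n>\alpha/2$ on $Z$, estimate \eqref{eq:linked} gives
\[
\int_{Z_i}\int_{Z_j}(\psi(\theta)-\psi(\theta'))^2\dd\theta\dd\theta'\lesssim\mathcal D
\]
for neighbors. The triangle inequality along paths in the graph extends this to all pairs of pieces. If $\bar\psi$ is the mean of $\psi$ over $Z$ and $\phi=\psi-\bar\psi$, we obtain $\int_Z\phi^2\lesssim\mathcal D$.

\emph{Step 3: The zone $N$.} Each $\theta\in N$ is linked to all points $\theta'$ of some piece $Z_i$, and then $\min\{\theta_n,\theta_n'\}\geq\theta_n/2$. Apply \eqref{eq:Q} to $\phi(\theta)=(\psi(\theta)-\psi(\theta'))+\phi(\theta')$, average over $\theta'\in Z_i$, and integrate over $\theta$. By \eqref{eq:linked} and Step~2, this gives $\int_NQ(\phi(\theta),\theta_n)\dd\theta\lesssim\mathcal D$. Lemma~\ref{lem:oned}, applied on each meridian with $t=\theta_n$, now yields
\[
\int_N\phi^2\dd\theta\lesssim\mathcal D.
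\]

\emph{Step 4: The rest of $\Gamma$.} Put $h=r\alpha/2$, so that the points of $\Gamma$ of height less than $2h$ project radially into $N$. We apply Lemma~\ref{lem:flux} with $\Theta=\phi^2\mathbf 1_{\{x_n>h\}}$ and $\delta=h/(2R)$. The endpoints of a chord with direction in $V$ differ in height by less than $h$.

If exactly one endpoint lies above height $h$, that endpoint projects into $N$. The total contribution of such chords is therefore $\lesssim\int_N\phi^2$. If both endpoints lie above height $h$, then for every $\varepsilon>0$,
\[
|\Theta(a)-\Theta(b)|\leq\varepsilon\big(\Theta(a)+\Theta(b)\big)+\varepsilon^{-1}\big(\psi(a)-\psi(b)\big)^2.
\]
Using \eqref{eq:energy} for the last term, we get
\[
\int\Theta\dd\sigma\lesssim\varepsilon\int\Theta\dd\sigma+\varepsilon^{-1}\mathcal D+\int_N\phi^2\dd\theta.
\]
For small $\varepsilon$, the first term on the right can be absorbed. Together with Step~3, this gives $\int_{\mathbb S_+}\phi^2\lesssim\mathcal D$.

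\emph{Step 5: The mean.} The equality $|K\cap H|=|L\cap H|$ says that $\int_{\mathbb S_+}(\psi^n-1)g^{-n}\dd\theta=0$. Therefore
\[
|\bar\psi-1|\leq|\bar\psi^n-1|\lesssim\int_{\mathbb S_+}|\psi^n-\bar\psi^n|\dd\theta\lesssim\Big(\int_{\mathbb S_+}\phi^2\dd\theta\Big)^{1/2}.
\]
Thus $\int_{\mathbb S_+}(\psi-1)^2\lesssim\mathcal D$, and \eqref{eq:upper} completes the proof.
\end{proof}

Regular pairs are reached quickly from any compact set.

\begin{lemma}\label{lem:reach}
For every $M$ there are $r,R,p>0$, depending only on $n$ and $M$, such that for all $\lambda\in[0,\frac12]$ and $K,L\in\mathcal C_M$, the pair $K_2,L_2$ is $(r,R)$-regular with probability at least $p$.
\end{lemma}

\begin{proof}
If a body contains a ball of radius $r$ centered on $\R u$, then its symmetral in direction $u$ contains $\{x\in rB\mid\scpr{x,u}\geq0\}$, because $2(1-\lambda)\geq1$.

Given $(\lambda,K,L)$, choose $u_1$ so that $\R u_1$ meets $\interior K$. Then $S_{u_1}K$ contains such a half-ball. Choose $u_2$ pointing to an interior point $z$ of $S_{u_1}L$ with $\scpr{z,u_1}>0$. The line $\R u_2$ meets the interiors of both $S_{u_1}K$ and $S_{u_1}L$. By continuity, both bodies contain balls of a fixed radius centered on this line for all $(\lambda,K,L,u_1,u_2)$ in a neighborhood of the chosen point.

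Compactness of $[0,\frac12]\times\mathcal C_M^2$ now provides $r$ and $p$. The radius $R$ exists because $\mathcal C_M$ is bounded and $S_uB\subset2B$.
\end{proof}

To combine local contraction with the drift inequality, we use the weighting device from the weak Harris theorem of Hairer--Mattingly--Scheutzow \cite{hms11}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Put $M=12n\kappa$. Take $r,R_0,p$ from Lemma~\ref{lem:reach}, and the corresponding $A,c_0$ from Proposition~\ref{prop:contraction}. Let
\[
\Phi_t=\min\{\Phi(K_t,L_t),A\},\qquad I_t=I(K_t)+I(L_t),\qquad\Lambda_t=\sqrt{\Phi_t(1+\varepsilon I_t)},
\]
where $\varepsilon>0$ is chosen so that $q_1=(1-pc_0)(1+6\kappa\varepsilon)<1$. The sequence $\Phi_t$ is non-increasing, and \eqref{eq:drift} gives $\E I_3\leq(1-\frac1n)I_0+6\kappa$.

If $I_0\leq M$, then Lemma~\ref{lem:reach} and Proposition~\ref{prop:contraction} give $\E\Phi_3\leq(1-pc_0)\Phi_0$. By the Cauchy--Schwarz inequality,
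\[
(\E\Lambda_3)^2\leq\E\Phi_3\cdot(1+\varepsilon\E I_3)\leq q_1\Lambda_0^2.
\]
If $I_0>M$, then $\E I_3\leq(1-\frac1{2n})I_0$. The same inequality gives $(\E\Lambda_3)^2\leq q_2\Lambda_0^2$ with $q_2=1-\frac1{2n}\cdot\frac{\varepsilon M}{1+\varepsilon M}$.

By the Markov property, $\E\Lambda_{3k}\leq\max\{q_1,q_2\}^{k/2}\Lambda_0$. We have $\Lambda_0\leq C_nR$, because $I_0\leq2R^2$ and $R\geq|B|^{-1/n}$. Finally, $|K_t\triangle L_t|$ is non-increasing, and it is at most $\sqrt{8n}\,\Lambda_t$ by Lemma~\ref{lem:phi} and the bound $|K_t\triangle L_t|\leq2$.
\end{proof}

The passage from contraction to a stationary law uses backward iteration, as in \cite{df99}.

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Theorem~\ref{thm:exp} and the Borel--Cantelli lemma give $|K_t\triangle L_t|=O(e^{-ct/2})$ almost surely, for any $K,L\in\K_1$.

(i) Let $L$ be a centered ball or a triangle, respectively. Then $L_t$ is the same ball, or a triangle of the same area, and Lemma~\ref{lem:convert} applies.

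(ii) Let $K\subset RB$ and $Y_t=S_{u_1}\cdots S_{u_t}K$. Applying Theorem~\ref{thm:exp} to $K$ and $S_{u_{t+1}}K$, we get $\E|Y_t\triangle Y_{t+1}|\leq2CRe^{-ct}$. So $(Y_t)$ is almost surely a Cauchy sequence. By \eqref{eq:drift} and Fatou's lemma, $\liminf I(Y_t)<\infty$ almost surely. Hence a subsequence lies in some $\mathcal C_M$, and $Y_t$ converges in $\K_1$. By Theorem~\ref{thm:exp}, the limit does not depend on $K$.

Since $K_t$ and $Y_t$ have the same law, $K_t$ converges in law to $\mu_\lambda$ from every starting point. As the maps $S_u$ are continuous, $\mu_\lambda$ is stationary, and by dominated convergence it is the only stationary law.

(iii) Start $(L_t)$ with law $\mu_\lambda$, independently of the directions. This process is stationary, and it is ergodic by the uniqueness in (ii). Its set of accumulation points is therefore almost surely $\supp\mu_\lambda$. The same holds for $(K_t)$, because $|K_t\triangle L_t|\to0$.

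By stationarity and continuity, $\supp\mu_\lambda$ is invariant under every $S_u$. It is thus the closure of the set of iterated symmetrals of any one of its members. All of its members contain $0$, as we see by starting from a body that contains $0$. So when Corollary~\ref{cor:simplex} is applied to a member, the vectors $z_k$ are bounded. Hence $\supp\mu_\lambda$ contains a simplex if $\lambda<\frac12$.
\end{proof}

Near the ball, the chord energy can be computed. Its spectral gap is that of random Minkowski symmetrization, which appears in \cite{kla04,cd14}.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $\mathcal N_\eta$ be the set of bodies of volume $|B|$ that lie between $(1-\eta)B$ and $(1+\eta)B$. It is invariant under Steiner symmetrization, and the process enters it almost surely. Let $K\in\mathcal N_\eta$ have radial function $1+\phi$, and put $D(K)=I(K)-I(B)$. Below, $o(1)$ refers to $\eta\to0$ and is uniform in $K$.

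Since $|K|=|B|$, we have $|\int\phi|\leq C_n\int\phi^2$. If $\bar\phi$ is the mean of $\phi$, then
\[
D(K)=\int_{\sphere}\int_1^{1+\phi}(s^2-1)s^{n-1}\dd s\dd\theta=(1+o(1))\int\phi^2=(1+o(1))\int(\phi-\bar\phi)^2.
\]
Centering a chord $[a,b]$ decreases the integral of $|x|^2$ along it by $(|a|^2-|b|^2)^2/(4|a-b|)$. Moreover, $\nu(a)=a/|a|+o(1)$ on $\partial K$. For fixed $\varepsilon>0$, formula \eqref{eq:chords} therefore gives
\[
D(K)-\E D(S_uK)\geq\frac{1-o(1)}{4n|B|}\iint_{|\theta-\theta'|\geq\varepsilon}\frac{(\phi(\theta)-\phi(\theta'))^2}{|\theta-\theta'|^{n-2}}\dd\theta\dd\theta'.
\]
The integral over the omitted region is at most $C_n\varepsilon\int\phi^2$. The integral operator with kernel $|\theta-\theta'|^{2-n}/(n|B|)$ fixes the constants and has eigenvalue $\frac{n-2}{n-2+2k}$ on spherical harmonics of degree $k\geq1$. Hence the full double integral, divided by $4n|B|$, is at least $\frac1n\int(\phi-\bar\phi)^2$.

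It follows that for every $q>1-\frac1n$ there is an $\eta>0$ with $\E D(S_uK)\leq qD(K)$ on $\mathcal N_\eta$. From the entrance time into $\mathcal N_\eta$ onward, $q^{-t}D(K_t)$ is a non-negative supermartingale, so it is almost surely bounded. Since $|K\triangle B|^2\leq C_nD(K)$ on $\mathcal N_\eta$, the first claim follows.

If $K=B+z$ with $z\neq0$, then $K_t=B+z_t$ with $z_t=\pi_{u_t}z_{t-1}$, and $|K_t\triangle B|$ is comparable to $|z_t|$. By the law of large numbers,
\[
\tfrac1t\log|z_t|\longrightarrow\tfrac12\E\log\big(1-\scpr{u,e_1}^2\big)=-\tfrac1{2n}+O(n^{-2}).\qedhere
\]
\end{proof}

\section{Concluding remarks}

The condition $\lambda<\frac12$ enters the proof of Theorem~\ref{thm:universal} only through the inequality $n\gamma>1$. At $\lambda=\frac12$ the inequality becomes an equality, and the conclusion fails because the ball is fixed. In that case, Klain \cite{k12} showed that every sequence of directions from a finite set gives a convergent process.

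The constants in Theorem~\ref{thm:exp} come partly from a compactness argument, and we have no useful bound on their dependence on $n$. Klartag \cite{kla04} conjectured that $Cn\log\frac1\varepsilon$ Steiner symmetrizations suffice to bring any convex body within a factor $1\pm\varepsilon$ of a ball, with an absolute constant $C$. Our results give the logarithmic dependence on $\varepsilon$. Theorem~\ref{thm:exponent} also gives the linear dependence on $n$, but only for the symmetric difference and in the limit $\varepsilon\to0$. We do not prove the conjecture itself.

\begin{question}
Does Theorem~\ref{thm:exp} hold with $c$ of order $1/n$, uniformly in $\lambda\in[0,\frac12]$?
\end{question}

Finally, Corollary~\ref{cor:law} identifies the limit set of a divergent process only as the closure of an orbit. It would be interesting to have an intrinsic description of the bodies in $\supp\mu_\lambda$, even for $n=2$ and $0<\lambda<\frac12$.

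\end{document}
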